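# Sharp Interface Limit for the Stokes/Beris–Edwards System at the Isotropic–Nematic Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp interface limit of the three-dimensional Beris–Edwards system without inertia at the isotropic–nematic transition, for every value of the flow-alignment parameter. Smooth limit droplets are necessarily balls. They contain an Ericksen–Leslie fluid and are surrounded by a Newtonian one. We show that the limit problem is locally solvable and that, for well-prepared data, convergence holds to every order for as long as its solution is smooth. With flow alignment, the phase flux drives a shear flow inside the transition layer. As a result the limit velocity jumps, and every droplet shrinks strictly faster than under mean curvature flow.

## 1 Introduction, Main Result, and Overview

At its clearing temperature a liquid crystal has two coexisting phases, a nematic and an isotropic one. A sharp interface model uses the Ericksen–Leslie equations in the first and a Newtonian fluid in the second, and it needs transmission conditions. The Beris–Edwards model [BE] describes both phases by one order tensor $Q$, which varies rapidly in a layer of width $\varepsilon$. We ask whether this model converges as $\varepsilon\to0$, and which transmission conditions it selects.

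For a scalar order parameter coupled to a fluid, convergence with rates was first proved by Abels and Liu [AL], for the Stokes/Allen–Cahn system in two dimensions and for short times. Navier–Stokes/Allen–Cahn systems were later treated in [AF, HL, AFM, AFLM, LT].

For liquid crystals without flow, the limit is mean curvature flow together with a harmonic map heat flow with Neumann condition. This was shown by Fei, Wang, Zhang and Zhang [FWZZ2] and by Laux and Liu [LL]; see [DRW] for anisotropic elasticity. With flow but without an interface, the limit is the Ericksen–Leslie system [WZZ]. With both, a sharp interface model was derived formally in [FWZZ1], and Su [Su] obtained relative entropy estimates with decay of the velocity. A rigorous justification of the limit with a nontrivial Ericksen–Leslie flow is named as an open problem in [AL], and again in [AFLM].

We solve this problem for creeping flow. On a flat torus $\mathbb T^3$ we consider
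$$-\eta\Delta v+\nabla p=-\operatorname{div}\big(\nabla Q\odot\nabla Q+S(Q)^*H\big),\qquad \operatorname{div}v=0,\qquad \textstyle\int v=0,\tag{1.1}$$
$$\partial_tQ+v\cdot\nabla Q-S(Q)\nabla v=H:=\Delta Q-\varepsilon^{-2}F'(Q).\tag{1.2}$$
Here $\eta>0$, $(\nabla v)_{ij}=\partial_jv_i$ and $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. The tensor $Q$ takes values in the space $\mathbb S$ of symmetric trace-free $3\times3$ matrices. After normalization, the Landau–de Gennes potential at the transition temperature is
$$F(Q)=\tfrac12|Q|^2-\sqrt6\operatorname{tr}Q^3+\tfrac12|Q|^4 .$$
It vanishes at $0$ and on $\mathcal N=\{\sqrt{3/2}\,(n\otimes n-I/3):|n|=1\}$. For a matrix $G$ with antisymmetric part $W$ and symmetric trace-free part $D$,
$$S(Q)G=WQ-QW+\xi\Big(DQ+QD+\tfrac2{3\alpha}D-2(Q:D)\big(\alpha Q+\tfrac13I\big)\Big).$$
The flow-alignment parameter $\xi\in\mathbb R$ is arbitrary, and $\alpha Q$ with $0<\alpha<\sqrt{2/3}$ is the physical order tensor. Solutions satisfy
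$$\frac{d}{dt}E_\varepsilon(Q)=-\int\big(\eta|\nabla v|^2+|H|^2\big),\qquad E_\varepsilon(Q)=\int\Big(\tfrac12|\nabla Q|^2+\varepsilon^{-2}F(Q)\Big).\tag{1.3}$$

The limit involves the profile $s(z)=(1+e^z)^{-1}$ and $\sigma=\int_{\mathbb R}s'^2=1/6$. For $N\in\mathcal N$ and a unit vector $\nu$, let $\Pi$ be the orthogonal projection onto $T_N\mathcal N$. Define $b(z):\nu^\perp\to\mathbb S$ by $bX=S(sN)(X\otimes\nu)$, and put
$$\mathsf H=Ms'\,(1+\eta^{-1}bb^*)^{-1}N,\qquad \mathsf V=M\nu-\eta^{-1}\int_z^\infty b^*\mathsf H,$$
$$\mathsf F_0=\eta(\mathsf V'\otimes\nu+\nu\otimes\mathsf V')-S(sN)^*\mathsf H,\qquad \mathsf F=\mathsf F_0-(\nu\cdot\mathsf F_0\nu)I.$$
The number $M=M(N,\nu)\ge1$ is fixed by the second of the identities
$$\mathsf H+b\mathsf V'=Ms'N,\qquad \int_{\mathbb R}s'\,\mathsf H:N\,dz=\sigma,\qquad \mathsf F\nu=0,\tag{1.4}$$
and the other two follow from the definitions. The slip, the torque and the surface stress are
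$$J=\mathsf V(-\infty)-\mathsf V(+\infty),\quad \mathsf T=-\int_{\mathbb R}s\,\Pi\mathsf H\,dz,\quad \Sigma=\int_{\mathbb R}\big(\mathsf F-zs'(\mathsf H:N)(I-\nu\otimes\nu)\big)dz .$$

Let $B(t)$ be a finite union of balls with disjoint closures, centers $a_i$ and radii $R_i$. We write $g=(a_i,R_i)_i$ and $\Gamma=\partial B$, and $\nu$ is the outer normal. On the $i$-th sphere $\Gamma_i$, the curvature is $\kappa=2/R_i$ and the normal velocity is $V=\dot R_i+\dot a_i\cdot\nu$. For $N:B\to\mathcal N$ and a velocity $u$ with mean zero we put, away from $\Gamma$,
$$Q_0=N1_B,\qquad H_0=\partial_tQ_0+u\cdot\nabla Q_0-S(Q_0)\nabla u,$$
$$\Xi_0=2\eta Du-S(Q_0)^*H_0-\nabla Q_0\odot\nabla Q_0-pI,$$
where $Du$ is the symmetric gradient. Let $[\cdot]$ denote the inner minus the outer trace. The limit system is
$$\operatorname{div}\Xi_0=0,\quad\operatorname{div}u=0\ \text{ in }\mathbb T^3\setminus\Gamma,\qquad \Pi(H_0-\Delta N)=0\ \text{ in }B,\tag{1.5}$$
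$$V=u\cdot\nu-\kappa M,\qquad [u]=\kappa J,\qquad \partial_\nu N=\kappa\mathsf T\qquad\text{on }\Gamma,\tag{1.6}$$
$$[\Xi_0]\nu-\kappa\operatorname{div}_\Gamma\Sigma=\lambda\nu\ \text{ on }\Gamma,\qquad\int_{\Gamma_i}\lambda\nu=0\ \text{ for all }i.\tag{1.7}$$
In $B$, (1.5) is the Ericksen–Leslie system without inertia, in tensor notation. Outside $B$ it is the Stokes system with viscosity $\eta+2\xi^2/(9\alpha^2)$. The unknown function $\lambda$ is the multiplier that keeps the droplets round. We call a solution *smooth* if it is smooth up to $\Gamma$ from both sides.

**Theorem 1.1.** *Let $(g,N,u)$ be a smooth solution of (1.5)–(1.7) on an open interval containing $[0,T_0]$. There are $k_0\in\mathbb N$ and smooth functions $(Q_A,v_A)$, depending on $\varepsilon$, with the following property. Let $k\ge k_0$, let $\varepsilon\le\varepsilon_0(k)$, and suppose*
$$\|Q_{\varepsilon}^0-Q_A(0)\|_{H^3}\le\varepsilon^{k+k_0}.$$
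*Then (1.1)–(1.2) has a unique solution $Q_\varepsilon\in\mathbb E:=C([0,T_0];H^3)\cap L^2(0,T_0;H^4)$ with initial value $Q_\varepsilon^0$, and*
$$\sup_{0\le t\le T_0}\big(\|Q_\varepsilon-Q_A\|_{H^3}+\|v_\varepsilon-v_A\|_{H^2}\big)\le\varepsilon^k .$$
*Moreover, for every $j\in\mathbb N$ and all $t\in[0,T_0]$, $x\notin\Gamma(t)$,*
$$|Q_\varepsilon-Q_0|+|v_\varepsilon-u|\le C_j\Big(\varepsilon+\big(1+\varepsilon^{-1}\operatorname{dist}(x,\Gamma(t))\big)^{-j}\Big).\tag{1.8}$$

The next result shows that smooth limit solutions exist, that the restriction to balls is forced, and that the new terms in (1.6) are really present.

**Proposition 1.2.**

*(a) For every initial configuration of balls and every smooth initial $N$ with $\partial_\nu N=\kappa\mathsf T$, the limit system has a local solution which is smooth for $t>0$.*

*(b) Let $Q_\varepsilon\in\mathbb E$ solve (1.1)–(1.2), with $\varepsilon E_\varepsilon(Q_\varepsilon(0))$ bounded. Suppose that $\varepsilon\nabla Q_\varepsilon\odot\nabla Q_\varepsilon\rightharpoonup\sigma\,\nu\otimes\nu\,\delta_{\Gamma(t)}\,dt$ for smoothly evolving closed embedded surfaces $\Gamma(t)$. Then each component of $\Gamma(t)$ has constant mean curvature. Each component that lifts to a closed surface in $\mathbb R^3$ is a round sphere.*

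*(c) If $\xi=0$, then $M=1$ and $J,\mathsf T,\Sigma$ vanish. If $\xi\ne0$, every smooth solution satisfies $\frac d{dt}R_i^2<-4$ and $[u]\not\equiv0$ on $\Gamma_i$, for all $i$ and $t$.*

Mean curvature flow would give $\frac d{dt}R_i^2=-4$. So for $\xi\neq0$ the limit is never a convected mean curvature flow with continuous velocity, as it is in [AL].

**Remark.** We neglect inertia, as [AL] does, and we use one elastic constant. We make no claim about the system with inertia.

As in [dMS, ABC, AL], the proof combines an approximate solution with a stability estimate. As in [AFLM], we treat the linearized problem separately. Solving (1.1) for $v=v[Q]$, we write (1.2) as $\partial_tQ=\mathcal G(Q)$.

**Theorem 1.3.** *Under the assumption of Theorem 1.1 there is $Q_A$ such that, with $v_A=v[Q_A]$:*

*(a) $\partial_tQ_A-\mathcal G(Q_A)=O(\varepsilon^\infty)$ in $C^\infty(\mathbb T^3\times[0,T_0])$, and $(Q_A,v_A)$ satisfies (1.8).*

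*(b) For small $\varepsilon$, every smooth solution of $\partial_t\varphi=\mathcal G'(Q_A)\varphi+f$ satisfies*
$$\sup_{0\le t\le T_0}\|\varphi\|_{L^2}\le C\varepsilon^{-2}\big(\|\varphi(0)\|_{H^1}+\|f\|_{L^2(0,T_0;L^2)}\big).$$

Part (b) is the main difficulty. The surface tension is of order $\varepsilon^{-1}$, and so are $H$ and $\nabla v$ in the layer. A lower bound for the linearized Landau–de Gennes operator, as in [Ch, FWZZ2], does not control the resulting coupling terms.

We therefore subtract, from the perturbations of $H$ and $v$, the response of the layer to a displacement of the interface and to a rotation of the director. For displacements this is the idea of Alinhac's good unknown [Al]. A symmetry of the rotational response (Lemma 2.2) makes the corrected molecular field the gradient of a quadratic form, and this form is coercive. The remaining singular terms either cancel by (1.4) or have a div–curl structure.

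Section 2 contains preliminaries and the theory of the limit system. Sections 3 and 4 prove the two parts of Theorem 1.3, and Section 5 proves Theorem 1.1. Proposition 1.2(b),(c) is proved in the Appendix.

## 2 Preliminaries

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm. Constants in $\lesssim$ do not depend on $\varepsilon$ or $t$.

### 2.1 One-Dimensional Problems

For $N\in\mathcal N$ with director $n$, an *adapted frame* is an orthonormal basis of $\mathbb S$ with $E_0=N$, $E_1,E_2\in T_N\mathcal N$ and $E_3n=E_4n=0$. Direct calculation gives $F'(sN)=s''N$ and $F''(sN)E_j=\mu_jE_j$, where
$$\mu_0=1-6s+6s^2=\frac{s'''}{s'},\qquad\mu_{1,2}=1-3s+2s^2=\frac{s''}s,\qquad\mu_{3,4}=1+6s+2s^2 .$$
The operator $-\partial_z^2+\mu_0$ has the positive ground state $-s'$ with eigenvalue $0$, and essential spectrum $[1,\infty)$. It is therefore $H^1$-coercive on the orthogonal complement of $s'$.

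**Lemma 2.1.** *Let $f:\mathbb R\to\mathbb S$ be a Schwartz function. The equation $P''-F''(sN)P=f$ has a Schwartz solution if and only if $\int s'f:N=0$ and $\int s\,\Pi f=0$. The solution with $\int s'P:N=0$ is unique and depends smoothly on parameters.*

*Proof.* For the components $0,3,4$ this is the Fredholm alternative, since these $\mu_j$ have positive limits at $\pm\infty$. For $j=1,2$ the equation is $(s^2(P_j/s)')'=sf_j$. Its only solution that decays at $-\infty$ is
$$P_j(z)=s(z)\int_{-\infty}^zs(y)^{-2}\int_{-\infty}^ysf_j\;dy.$$
This function decays rapidly at $+\infty$ exactly when $\int sf_j=0$. ∎

We write $\partial_N\mathsf H[\theta]$ for the derivative in the direction $\theta\in T_N\mathcal N$, at fixed $z$ and $\nu$.

**Lemma 2.2.** *There are symmetric maps $\mathsf K(z,N,\nu)$ on $\mathbb S$ with $\mathsf K\,s\theta=\partial_N\mathsf H[\theta]$ for all $\theta\in T_N\mathcal N$. The function $\mathsf K$ is smooth, and it and its derivatives are $O(1-s)$.*

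*Proof.* Lift the one-form $\theta\mapsto\mathsf H:\theta$ to the sphere of directors. It is invariant under all orthogonal maps fixing $\nu$, including reflections. Away from $\pm\nu$ it therefore equals $f(n\cdot\nu)\,d(n\cdot\nu)$ for some $f$, so it is closed.

This means that $\Pi\mathsf K_0$ is symmetric, where $\mathsf K_0=s^{-1}\partial_N\mathsf H\circ\Pi$. Take $\mathsf K=\mathsf K_0+\mathsf K_0^*-\Pi\mathsf K_0$. The bounds follow from $s'=-s(1-s)$. ∎

### 2.2 Coordinates and Remainder Terms

Let $g_0(t)$ be the limit configuration, and let $(r,\nu)$ be polar coordinates about the centers. Fix a small $\delta>0$. Choose a smooth function $d_0$, negative exactly in the balls, such that $\{|d_0|<4\delta\}$ consists of disjoint collars on which $d_0=r-R_i$.

For $g$ near $g_0(t)$ choose diffeomorphisms $\Phi_{t,g}$ of $\mathbb T^3$, smooth in $(t,g)$, with $\Phi_{t,g_0(t)}=\mathrm{id}$. We require that they map the balls of $g_0(t)$ to those of $g$ and preserve $(r-R_i,\nu)$ on the collars.

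Let $g(t,\varepsilon)$ be smooth up to $\varepsilon=0$, with $g(t,0)=g_0(t)$. Let $h$ be smooth in $(x,t,\varepsilon)$ and independent of $r$ on the collars. We put
$$y=\Phi_{t,g}^{-1}(x),\qquad d=d_0(y,t),\qquad z=d/\varepsilon-h .$$
Let $\chi=\chi(\varepsilon z)$ be a cutoff which equals $1$ for $|\varepsilon z|\le\delta$ and $0$ for $|\varepsilon z|\ge2\delta$, with $\sqrt{1-\chi^2}$ smooth.

Let $\mathcal A$ be the class of functions $\mathsf f(z,y,t,\varepsilon)$, evaluated at the above $z$ and $y$, such that $\mathsf f$ is smooth up to $\varepsilon=0$ and $\partial_z\mathsf f$ is a smooth family of Schwartz functions of $z$. Let $\mathcal L$ be the subclass in which $\mathsf f$ itself is Schwartz, and put
$$\mathcal D=\varepsilon^{-1}\mathcal L+\mathcal A .$$
All classes are understood up to $O(\varepsilon^\infty)$ in $C^\infty$. They do not depend on $h$. First derivatives map $\mathcal A$ to $\mathcal D$, and $\mathcal A\mathcal D\subset\mathcal D$.

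The *symbol* of $f=\varepsilon^{-1}\mathsf g+\mathsf f\in\mathcal D$ has two parts, both taken at $\varepsilon=0$:

- the *profile* $\hat f=\mathsf g|_{\mathbb R\times\Gamma}$;
- the *outer part* $f^{\rm out}$, equal to $\mathsf f(-\infty)$ in $B$ and to $\mathsf f(+\infty)$ outside.

As distributions, $f\to f^{\rm out}+(\int\hat f\,dz)\delta_\Gamma$. For the velocity $v\in\mathcal A$ we let $\hat v$ be its own representative restricted to $\mathbb R\times\Gamma$ at $\varepsilon=0$, so that $\nabla v$ has profile $\hat v'\otimes\nu$. The symbol of $\operatorname{div}\Xi+f$, with $\Xi,f\in\mathcal D$, consists of $\hat\Xi\nu$ and of its distributional limit.

**Lemma 2.3.** *If $f\in\mathcal D$ and $\hat f=0$, then $f\in\mathcal A$. An element of $\mathcal D$, or of $\operatorname{div}\mathcal D+\mathcal D$, whose symbol vanishes is $\varepsilon$ times an element of the same class.*

*Proof.* If $\hat f=0$, then $\mathsf g=d\,\mathsf g_1+\varepsilon\mathsf g_2$. Since $d=\varepsilon(z+h)$, we get $\varepsilon^{-1}\mathsf g\in\mathcal L$.

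Modulo $\varepsilon\mathcal D=\mathcal L+\varepsilon\mathcal A$, the function $\mathsf f$ equals $s\,\mathsf f(-\infty)+(1-s)\mathsf f(+\infty)$, with the limits taken at $\varepsilon=0$. If $f^{\rm out}=0$, each limit vanishes on its own side of $\Gamma$, and hence to infinite order on $\Gamma$. Both terms are then $O(\varepsilon^\infty)$.

If $\operatorname{div}\Xi+f$ has symbol zero, it lies in $\mathcal D$ by the first step. Its outer part vanishes and its profile has integral zero. So the profile equals $\mathsf c'$ with $\mathsf c$ Schwartz. Subtracting $\operatorname{div}(\chi\,\mathsf c\otimes\nu)\in\varepsilon\operatorname{div}\mathcal D$ leaves an element of $\mathcal D$ with symbol zero. ∎

### 2.3 The Limit System and Its Linearization

Let $\mathcal P$ be the space of functions on $\Gamma$ that are affine in $\nu$ on each sphere.

We use the following result [PS, Theorems 5.1.1 and 5.2.1]. Let $X_1\subset X_0$ be densely embedded Hilbert spaces. Let $(A,f)$ be smooth from an open subset of $(X_0,X_1)_{1-1/p,p}$ to $L(X_1,X_0)\times X_0$. Assume that each $-A(y)$ generates an analytic semigroup, which in Hilbert spaces implies maximal $L^p$-regularity. Then $y'+A(y)y=f(y)$ is locally solvable, and the solution is $C^\infty$ for $t>0$ with values in $X_1$.

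*Proof of Proposition 1.2(a).* **Step 1: Elimination of the velocity.** Put $k=\Pi\Delta N$ in $B$, and $k=0$, $\Pi=0$ outside. Then the last equation in (1.5) gives $H_0=k-(1-\Pi)S\nabla u$, with $S=S(Q_0)$. Let
$$\mathcal V=\Big\{\omega\in H^1(\mathbb T^3):\operatorname{div}\omega=0,\ \textstyle\int\omega=0,\ \omega\cdot\nu\in\mathcal P\Big\},$$
$$\mathfrak a(u,\omega)=\int_{\mathbb T^3\setminus\Gamma}2\eta Du:D\omega+(1-\Pi)S\nabla u:S\nabla\omega .$$
The equation $\operatorname{div}\Xi_0=0$ together with (1.7) is equivalent to
$$\mathfrak a(u,\omega)=\int_B\big(k:S\nabla\omega+\nabla N\odot\nabla N:\nabla\omega\big)+\int_\Gamma\kappa\operatorname{div}_\Gamma\Sigma\cdot\omega\qquad(\omega\in\mathcal V).$$
The side conditions are $\operatorname{div}u=0$, $\int u=0$, $[u]=\kappa J$ and $u\cdot\nu-\kappa M\in\mathcal P$. The last function is $V$, and it determines $\dot g$.

The form $\mathfrak a$ is symmetric and coercive on $\mathcal V$. So for any tangent field $k\in L^2(B)$ there is a unique solution $u=u_k+u_N$, where $u_k\in\mathcal V$ is linear in $k$ and $u_N$ is independent of $k$.

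The usual regularity theory for coercive Stokes problems applies. One takes difference quotients along rotations of the spheres, and recovers normal derivatives from the equations. For $N\in H^\gamma$ with $\gamma>5/2$, it shows that $u_N$ is piecewise $H^2$ and that $k\mapsto\nabla u_k$ is bounded in piecewise $H^1$. The analogous statements hold at higher regularity. After pull-back by $\Phi$, all these maps are smooth in $(N,g)$.

The director equation becomes
$$\partial_tN=\mathcal K\,\Pi\Delta N+\Pi S\nabla u_N-u\cdot\nabla N,\qquad\mathcal Kk:=k+\Pi S\nabla u_k.\tag{2.1}$$
Since $\langle\mathcal Kk,\tilde k\rangle=\langle k,\tilde k\rangle+\mathfrak a(u_k,u_{\tilde k})$, the operator $\mathcal K$ is symmetric and $\mathcal K\ge1$. Its inverse is $\mathcal K^{-1}f=f-\Pi S\nabla w$, where $w\in\mathcal V$ solves
$$\mathfrak a(w,\omega)+\langle\Pi S\nabla w,S\nabla\omega\rangle=\langle f,S\nabla\omega\rangle.$$
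This problem is of the same type. Hence $\mathcal K$ is an isomorphism of $H^1$, and of $H^{j-1}$ if $N\in H^j$ with $j\ge3$.

**Step 2: The director.** Rescale each ball to the unit ball. The boundary condition becomes $\partial_rN=2\mathsf T(N,\nu)$. Let $\Psi_0(x,y)$, for small $y\in\mathbb R^2$, be smooth charts of $\mathcal N$ centered at the initial value $N(x,0)$. Let $\Psi$ be the projection to $\mathcal N$ of
$$\Psi_0+(r-1)\chi_0(r)\big(2\mathsf T(\Psi_0,\nu)-\partial_r\Psi_0\big)\big|_{r=1},$$
where $\chi_0$ is a cutoff with small support around $r=1$. These are again charts with the same centers. For $N=\Psi(x,y(x,t))$ the boundary condition now reads $\partial_ry=0$.

With $E=\partial_y\Psi$, equation (2.1) and the equation for $g$ form a quasilinear system. In the unscaled variables its principal part is
$$A=\tilde{\mathcal K}\big(1-\operatorname{div}(E^*E\,\nabla\,\cdot\,)\big),\qquad\tilde{\mathcal K}=E^{-1}\mathcal K(E^*)^{-1}.$$
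This operator is positive and self-adjoint for the product $\langle\tilde{\mathcal K}^{-1}\cdot,\cdot\rangle$. By Step 1,
$$D(A^{1/2})=H^1=:X_0,\qquad D(A^{3/2})=\{y\in H^3:\partial_ry=0\}=:X_1.$$
For $p>4$ the trace space embeds into some $H^\gamma$ with $\gamma>5/2$. All remaining terms map $H^\gamma$ smoothly into $H^1$. The quoted theorem therefore gives a solution that is $C^\infty$ in $t>0$ with values in $H^3$.

If it is smooth with values in $H^j$, then (2.1) gives $\Delta y\in H^{j-1}$, smoothly in $t$. So it is smooth with values in $H^{j+1}$, and we conclude by induction. ∎

**Lemma 2.4.** *Pull back (1.5)–(1.7) by $\Phi$ and linearize at a smooth solution. Add smooth sources to the bulk equations, the interface conditions and the condition $\int u=0$. Assume that the sources vanish near the initial time, and that the total mass source and the total force are zero. Then the linear system has a smooth solution.*

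*Proof.* Use charts centered at $N(x,t)$, and subtract a smooth lifting of the Neumann datum. The two compatibility conditions allow us to eliminate the velocity as in Step 1. The mass source of each single ball is absorbed by the variation of $\dot R_i$.

What remains is a linear equation for $y$ and the variation of $g$. Its principal part is $A(t)$, which is smooth in $t$ and has the constant domain $X_1$, and the other terms are of lower order. Maximal regularity gives a solution on the whole interval. Since the data vanish initially, we may differentiate in $t$ any number of times. Spatial regularity follows as before. ∎

## 3 Construction of the Approximate Solution

### 3.1 The Leading Order

Since the balls are contractible, the limit field can be written as $N=ON_*O^T$, with $N_*\in\mathcal N$ fixed and $O$ a smooth $SO(3)$-valued map. This map extends smoothly to the torus. So $N$ extends to the torus together with a smooth adapted frame, and the same is true of its small perturbations.

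Consider tuples $(g,h,N,P,H,v,p)$ in which $g,h,N$ are smooth up to $\varepsilon=0$, $v\in\mathcal A$, and $P,H,p\in\mathcal D$. We put
$$Q=s(z)N+\varepsilon^2P.\tag{3.1}$$

We first remove the most singular part of the stress. Up to a gradient, $-\operatorname{div}(\nabla s\otimes\nabla s)=-(\Delta s-\varepsilon^{-2}s'')\nabla s$. On a collar we have $r=R+\varepsilon(z+h)$, and hence
$$\Delta s-\varepsilon^{-2}s''=\Big(\frac2{\varepsilon R}-\frac{2z}{R^2}\Big)s'-\gamma_h,\qquad \gamma_h=\Big(\Delta h+\frac{2h}{rR}-\frac{2\varepsilon z(z+h)}{rR^2}\Big)s'-|\nabla h|^2s''.$$
The first term on the right, multiplied by $\nabla s$, is again a gradient. So $-\operatorname{div}(\nabla s\otimes\nabla s)$ equals $f_h:=\chi\gamma_h\nabla s\in\mathcal D$, up to a gradient and $O(\varepsilon^\infty)$. With $\Delta_S$ the Laplacian of the unit sphere,
$$f_h\to\sigma R^{-2}(\Delta_Sh+2h)\,\nu\,\delta_\Gamma .$$

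Put $\Xi=2\eta Dv-S(Q)^*H-(\nabla Q\odot\nabla Q-\nabla s\otimes\nabla s)-pI$, and define the residuals
$$\mathfrak r_1=\Delta Q-\varepsilon^{-2}F'(Q)-H,\qquad\mathfrak r_2=\partial_tQ+v\cdot\nabla Q-S(Q)\nabla v-H,$$
$$\mathfrak r_3=\operatorname{div}v,\qquad\mathfrak r_4=\operatorname{div}\Xi+f_h,\qquad\mathfrak r_5=\textstyle\int v .$$
Because $F'(sN)=s''N$ and $N:\nabla N=0$, we have $\mathfrak r_1,\mathfrak r_2,\mathfrak r_3,\Xi\in\mathcal D$. The inner parts of the symbols vanish if and only if
$$\hat P''-F''(sN)\hat P+\kappa s'N+2s'\partial_\nu N-\hat H=0,\tag{3.2}$$
$$(\hat v\cdot\nu-V)s'N-S(sN)(\hat v'\otimes\nu)-\hat H=0,\qquad\hat v'\cdot\nu=0,\qquad\hat\Xi\nu=0,\tag{3.3}$$
where
$$\hat\Xi=\eta(\hat v'\otimes\nu+\nu\otimes\hat v')-S(sN)^*\hat H-2s'(N:\hat P')\,\nu\otimes\nu-\hat pI.$$

We solve these equations in the following order.

1. Let $W=\hat v(+\infty)\cdot\nu-V$. The first two equations in (3.3) and the tangential part of the third form an invertible linear algebraic system for $(\hat H,\hat v')$. Its solution is $(W/M)(\mathsf H,\mathsf V')$.
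2. By Lemma 2.1, (3.2) is solvable if and only if $W=\kappa M$ and $\partial_\nu N=\kappa\mathsf T$. Integrating $\hat v'$ gives $[u]=\kappa J$ for $u=v^{\rm out}$. These are the conditions (1.6).
3. The normal part of $\hat\Xi\nu=0$ determines $\hat p$. Testing (3.2) with $zs'N$ gives $2\int s'N:\hat P'=-\kappa\int zs'\,\mathsf H:N$. Hence $\int\hat\Xi\,dz=\kappa\Sigma$.
4. The outer part of $\mathfrak r_2$ gives $H^{\rm out}=H_0$. That of $\mathfrak r_1$ is $\Delta Q_0-F''(Q_0)P^{\rm out}-H_0$. It can be made zero by choice of $P^{\rm out}$ exactly when $\Pi(H_0-\Delta N)=0$ in $B$.
5. The remaining conditions are $\int u=0$, the rest of (1.5), and the stress balance in (1.7) with $\lambda=\sigma R^{-2}(\Delta_Sh+2h)$. The last equation is solvable for $h$ exactly when $\int_{\Gamma_i}\lambda\nu=0$ for all $i$.

Every symbol is realized by a representative, obtained by smooth extension. So the given limit solution yields a tuple whose residuals all have symbol zero.

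### 3.2 The Higher Orders

*Proof of Theorem 1.3(a).* Assume that for some $k\ge1$
$$\mathfrak r_1,\mathfrak r_2,\mathfrak r_3\in\varepsilon^k\mathcal D,\qquad\mathfrak r_4=\varepsilon^k(\operatorname{div}\Xi_k+f_k)\ \text{ with }\Xi_k,f_k\in\mathcal D,\qquad\mathfrak r_5=O(\varepsilon^k).$$
For $k=1$ this holds by Lemma 2.3. Note that $\mathfrak r_5$ has an expansion in powers of $\varepsilon$.

In the variable $y$, the representatives of $\mathfrak r_1,\mathfrak r_2,\mathfrak r_3,\Xi,f_h$ arise from those of the tuple by differentiation, multiplication and composition with smooth functions. No division by $\varepsilon$ occurs beyond the one in the definition of $\mathcal D$.

Add to the tuple $\varepsilon^k$ times a correction whose representatives are independent of $\varepsilon$, and project $N$ back to $\mathcal N$. The symbols of $\varepsilon^{-k}\mathfrak r_j$ then change by the linearization of the symbols of Section 3.1 at the leading order tuple. The accompanying shift of $z$ contributes only the $z$-derivative of the leading symbols, which is zero. So we must solve the linearized symbol equations with given sources, where $\Xi_k$ is added to the stress and $f_k$ to the force.

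The five steps above work with sources as well. The algebraic system is the same. The two conditions of Lemma 2.1 again prescribe $W$ and $\partial_\nu N$. The total stress profile again annihilates $\nu$, so its integral enters only through a surface divergence. The sole effect of the sources is to add smooth terms, linear in the sources, to (1.5)–(1.7).

The linearized symbol equations therefore reduce to the problem of Lemma 2.4. Its compatibility conditions hold because $\mathfrak r_3$ and $\mathfrak r_4$ are divergences up to $O(\varepsilon^\infty)$. We multiply the sources by a cutoff in $t$ that vanishes near the left end of the time interval. By Lemma 2.3 this achieves the induction step on a slightly shorter interval. All these intervals can be chosen to contain a fixed neighborhood of $[0,T_0]$.

Borel's lemma, applied to the representatives, now gives a tuple whose residuals are $O(\varepsilon^\infty)$. Let $Q_A$ be given by (3.1). Replacing $H$ by $\Delta Q_A-\varepsilon^{-2}F'(Q_A)$ and $v$ by $v[Q_A]$ changes them by $O(\varepsilon^\infty)$. Finally, (1.8) holds because $Q_A$ and $v_A$ lie in $\mathcal A$ and have outer parts $Q_0$ and $u$. ∎

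## 4 The Linearized System

In this section $Q,H,v,N,\Gamma,\kappa$ refer to the approximate solution. The profiles $\mathsf H,\mathsf V,\dots$ are evaluated at $(z,N(x,t,\varepsilon),\nu)$. We write $O_2(a)$ for a function with $L^2$ norm $\lesssim a$.

Let $\beta$ be a smooth vector field equal to $\dot a_i+(\dot R_i+\varepsilon\partial_th)\nu$ on $\{|d|<3\delta\}$, where $\partial_th$ is taken at fixed $\nu$. There $D_t=\partial_t+\beta\cdot\nabla$ is the time derivative at fixed $(z,\nu)$. Let $\Omega$ denote any rotation field about $a_i$ on the $i$-th collar. Both $D_t$ and $\Omega$ preserve $\mathcal A$ and $\mathcal D$. By Section 3.1 and Lemma 2.3,
$$H-\varepsilon^{-1}\chi\kappa\mathsf H\in\mathcal A,\qquad\nabla v-\varepsilon^{-1}\chi\kappa\mathsf V'\otimes\nu\in\mathcal A,\qquad(v-\beta)\cdot\nabla s-\varepsilon^{-1}\chi\kappa Ms'\in\mathcal A.\tag{4.1}$$

With $S=S(Q)$ and $S'=S'(Q)$, put
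$$L=-\Delta+\varepsilon^{-2}F''(Q),\qquad\mathcal Sw=S\nabla w-w\cdot\nabla Q,\qquad\mathcal T\varphi=(S'\varphi)\nabla v-(v-\beta)\cdot\nabla\varphi.$$
The linearized system reads
$$D_t\varphi=G+\mathcal Sw+\mathcal T\varphi+f,\qquad G=-L\varphi,\tag{4.2}$$
$$\eta\langle\nabla w,\nabla\omega\rangle=\langle G,\mathcal S\omega\rangle+\langle H,(S'\varphi)\nabla\omega\rangle+\langle\omega\cdot\nabla H,\varphi\rangle=:\ell_\varphi(\omega).\tag{4.3}$$
Here $w$ is divergence-free with mean zero, and $\omega$ is any divergence-free field.

### 4.1 Decomposition of the Perturbation

Put $\partial=\chi\partial_r$ and $Y=\partial Q=\varepsilon^{-1}\chi s'N+Y_1$, so that $Y_1\in\mathcal A$. Every $\varphi$ has a unique decomposition
$$\varphi=\rho Y+\psi,\qquad\int\chi s'N:\psi\,dr=0\ \text{ on each ray},\tag{4.4}$$
where $\rho=\rho[\varphi]$ is a function of $\nu$ on each sphere. Indeed $\int\chi s'N:Y\,dr=\sigma+O(\varepsilon)$. It follows that $\|\rho[\varphi]\|\lesssim\varepsilon^{1/2}\|\varphi\|$. We define
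$$|\psi|_*=\inf\big\{\|\theta\|_{H^1}+\|\nabla\zeta\|+\varepsilon^{-1}\|\zeta\|:\ \psi=s\theta+\zeta,\ \Pi\theta=\theta\big\},$$
$$X(\varphi)=\varepsilon^{-1/2}\|\rho\|_{H^1}+|\psi|_* .$$
Here $\rho$ describes a displacement of the interface, $\theta$ a rotation of the director, and $\zeta$ the rest. We have $\|\varphi\|\lesssim X(\varphi)\lesssim\varepsilon^{-1}\|\varphi\|_{H^1}$.

Let $\varpi=(1+z^2)^{-2}$. Elements of $\mathcal D$ are $O(1+\varepsilon^{-1}\varpi)$. So on $\operatorname{supp}\chi$ their products with $\rho$ or $\nabla\rho$ are $O_2(X)$.

**Lemma 4.1.** *We have*
$$\varepsilon^{-1}\int\varpi|\theta|^2\lesssim\|\theta\|_{H^1}^2,\qquad\varepsilon^{-1}\int(\varpi+1-s)|\psi|^2\lesssim|\psi|_*\|\psi\|+\varepsilon|\psi|_*^2,\tag{4.5}$$
$$\|\Omega\psi\|+\varepsilon\|\nabla\psi\|+\|s\nabla(\psi/s)\|+\varepsilon^{-1}\|\psi\|_{L^2(\varepsilon z>\delta)}\lesssim|\psi|_*.\tag{4.6}$$
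*For $\phi$ supported in $\operatorname{supp}\chi$,*
$$|\langle\partial_r\phi,\Omega\omega\rangle|\lesssim(\|\phi\|+\|\Omega\phi\|)\,\|\omega\|_{H^1}.\tag{4.7}$$

*Proof.* Integration along rays gives $\varepsilon^{-1}\int\varpi|\theta|^2\lesssim\|\theta\|^2_{L^2(\Gamma)}+\varepsilon\|\theta\|_{H^1}^2$. The trace inequality gives $\|\theta\|_{L^2(\Gamma)}^2\lesssim\|\theta\|_{L^2(B)}\|\theta\|_{H^1}$. Since $s\gtrsim1$ in $B$, we have $\|\theta\|_{L^2(B)}\lesssim\|\psi\|+\|\zeta\|$. Together with $(1-s)s^2\lesssim\varpi$, this proves (4.5).

Estimate (4.6) follows from $|\Omega z|\lesssim1$ and $|\nabla s|\lesssim s/\varepsilon$. For (4.7), integrate by parts in $r$ and along $\Omega$, using that the two derivatives commute. ∎

### 4.2 A Spectral Estimate for the Corrected Energy

Let $\mathbb K=\varepsilon^{-1}\chi\kappa\mathsf K+\Lambda$, with a constant $\Lambda>0$. For $\varphi=\rho Y+\psi$ and $\tilde\varphi=\tilde\rho Y+\tilde\psi$ define
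$$\mathfrak B(\varphi,\tilde\varphi)=\langle L\varphi,\tilde\varphi\rangle+\langle\rho\,\partial H,\tilde\varphi\rangle+\langle\tilde\rho\,\partial H,\psi\rangle+\langle\mathbb K\psi,\tilde\psi\rangle.\tag{4.8}$$
This form is symmetric by Lemma 2.2.

Let $\psi_j$ be the components of $\psi$ in the adapted frame, and put
$$\varphi^\circ=(\partial_t\rho)Y+\sum_j(D_t\psi_j)E_j.$$
This is again a decomposition of the form (4.4), and $D_t\varphi=\varphi^\circ+O_2(X(\varphi))$.

**Proposition 4.2.** *Let $\Lambda$ be large and $\varepsilon$ small. Then $|\mathfrak B(\varphi,\tilde\varphi)|\lesssim X(\varphi)X(\tilde\varphi)$ and*
$$\tfrac d{dt}\mathfrak B(\varphi,\varphi)=2\mathfrak B(\varphi,\varphi^\circ)+O(X(\varphi)^2).\tag{4.9}$$
*If $\rho[\varphi]\perp\mathcal P$ and $\rho_0\in\mathcal P$, then*
$$\mathfrak B(\varphi,\varphi)\gtrsim X(\varphi)^2,\qquad|\mathfrak B(\varphi,\rho_0Y)|\lesssim\|\rho_0\|X(\varphi).\tag{4.10}$$

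*Proof.* With $\mathcal J\rho=L(\rho Y)+\rho\,\partial H$ we have
$$\mathfrak B(\varphi,\varphi)=\langle\mathcal J\rho,\rho Y\rangle+2\langle\mathcal J\rho,\psi\rangle+\langle(L+\mathbb K)\psi,\psi\rangle .$$

**Step 1: The terms with $\rho$.** Differentiating the definition of $H$ gives
$$LY+\partial H=[\partial,\Delta]Q=-2r^{-2}Y+Y_2,\qquad Y_2\in\mathcal A.$$
Hence, with $\nabla_S$ the gradient on the unit sphere,
$$\mathcal J\rho=-r^{-2}\big((\Delta_S\rho+2\rho)Y+2\nabla_S\rho\cdot\nabla_SY\big)+\rho Y_2 .$$
Integration by parts yields
$$\langle\mathcal J\rho,\tilde\rho Y\rangle=\int m\,(\nabla_S\rho\cdot\nabla_S\tilde\rho-2\rho\tilde\rho)\,d\nu+\langle\rho Y_2,\tilde\rho Y\rangle,\qquad m=\int|Y|^2dr=\frac\sigma\varepsilon+O(1).\tag{4.11}$$
The last product is $O(\|\rho\|\|\tilde\rho\|)$.

For $\rho\perp\mathcal P$ we have $\|\nabla_S\rho\|^2\ge6\|\rho\|^2$, so $\langle\mathcal J\rho,\rho Y\rangle\gtrsim\varepsilon^{-1}\|\rho\|_{H^1}^2$. If moreover $\tilde\rho\in\mathcal P$, the term of order $\varepsilon^{-1}$ in (4.11) vanishes.

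In $\langle\mathcal J\rho,\psi\rangle$, the constraint (4.4) lets us replace the first $Y$ by $Y_1$. Thus
$$\langle\mathcal J\rho,\psi\rangle=\int r^{-2}\Big(\nabla_S\rho\cdot\big(\nabla_S(Y_1:\psi)-2\nabla_SY:\psi\big)-2\rho\,Y_1:\psi\Big)dx+\langle\rho Y_2,\psi\rangle.\tag{4.12}$$
By (4.5) and (4.6), this is $O(\|\rho\|_{H^1}|\psi|_*)$, and hence $O(\varepsilon^{1/2}X^2)$.

**Step 2: The terms with $\psi$.** Put $q_j(\phi)=\int|\nabla\phi|^2+\varepsilon^{-2}\mu_j\phi^2$. Then
$$\langle(L+\mathbb K)\psi,\psi\rangle=\sum_jq_j(\psi_j)+\Lambda\|\psi\|^2+\mathcal R.\tag{4.13}$$
The remainder $\mathcal R$ consists of terms $\psi_i\nabla\psi_j$ with bounded coefficients and of terms $\psi_i\psi_j$ with coefficients $O(1+\varepsilon^{-1}(\varpi+1-s))$. Since $|\nabla\psi_j|\lesssim|s\nabla(\psi_j/s)|+\varepsilon^{-1}(1-s)|\psi_j|$, Lemma 4.1 gives
$$|\mathcal R|\lesssim\mathcal E:=|\psi|_*\|\psi\|+\varepsilon|\psi|_*^2.$$

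For $j=0,3,4$ we claim that $q_j(\psi_j)$ is comparable to $\|\nabla\psi_j\|^2+\varepsilon^{-2}\|\psi_j\|^2$. Only the lower bound for $j=0$ needs proof. Localize with $\chi$ and $\sqrt{1-\chi^2}$, at the cost $O(\|\psi_0\|^2)$. On the support of the second function, $\mu_0\ge1/2$. On each ray,
$$\int|\partial_r(\chi\psi_0)|^2r^2dr=\int|\partial_r(r\chi\psi_0)|^2dr,\qquad\int s'\,r\chi\psi_0\,dr=\varepsilon\int zs'\chi\psi_0\,dr,$$
where the second identity uses (4.4). So the component of $r\chi\psi_0$ along $s'$ has relative size $O(\varepsilon)$, and the spectral gap of Section 2.1 proves the claim.

For $j=1,2$ we use the identity
$$q_j(\phi)=\|s\nabla(\phi/s)\|^2+\int\mathcal W\phi^2,\qquad\mathcal W=(\varepsilon^{-2}-|\nabla z|^2)\frac{s''}s-\Delta z\,\frac{s'}s.\tag{4.14}$$
Here $|\mathcal W|\lesssim1+\varepsilon^{-1}(1-s)+\varepsilon^{-2}1_{\{\varepsilon z>2\delta\}}$. With Lemma 4.1, this completes the proof that $\mathfrak B$ is bounded.

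For the lower bound choose $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $\varepsilon z\le\delta$ and $\chi_1=0$ for $\varepsilon z\ge2\delta$. Since $\mu_j\ge1/2$ on $\operatorname{supp}\chi_2$,
$$\|s\nabla(\chi_1\psi_j/s)\|^2+\|\nabla(\chi_2\psi_j)\|^2+\varepsilon^{-2}\|\chi_2\psi_j\|^2\lesssim q_j(\psi_j)+C\mathcal E.$$
Let $\theta_j$ be an $H^1$ extension of $(\psi_j/s)|_B$ supported in $\{\varepsilon z<2\delta\}$. The function $\phi=\chi_1\psi_j/s-\theta_j$ vanishes in $B$. On the outer half of the collars, $s^2\lesssim-\varepsilon\,\partial_r(s^2)$. Integrating by parts gives $\varepsilon^{-1}\|s\phi\|\lesssim\|s\nabla\phi\|$, and hence also $\|\nabla(s\phi)\|\lesssim\|s\nabla\phi\|$. The decomposition
$$\psi_j=s\,\chi_1\theta_j+(\chi_1s\phi+\chi_2^2\psi_j)$$
now shows that $|\psi|_*^2\lesssim\sum_jq_j(\psi_j)+C\mathcal E$.

None of these constants depends on $\Lambda$. For large $\Lambda$ and small $\varepsilon$, Young's inequality absorbs $\mathcal E$. Together with Step 1 this proves (4.10).

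**Step 3: The time derivative.** Differentiate (4.11)–(4.14) along the flow of $\beta$. The terms in which $D_t$ falls on $\rho$ or $\psi_j$ give $2\mathfrak B(\varphi,\varphi^\circ)$. Since $D_tz=0$ near $\Gamma$, the derivative of each coefficient obeys the same bound as the coefficient.

It remains to control two commutators. The first is $[D_t,\Omega]=-\varepsilon(\Omega\partial_th)\partial_r$. For the second, let $\nabla^s\phi=s\nabla(\phi/s)$. Then
$$[D_t,\nabla^s]\phi=-(\nabla\beta)^T\nabla^s\phi-\phi\,\nabla D_t\log s,\qquad|\nabla D_t\log s|\lesssim1+\varepsilon^{-1}1_{\{\varepsilon z>2\delta\}}.$$
Both are controlled by (4.6), which proves (4.9). ∎

### 4.3 The Velocity Corrector

Define the corrected molecular field $G_c$ by $\langle G_c,\tilde\varphi\rangle=-\mathfrak B(\varphi,\tilde\varphi)$ for all $\tilde\varphi$.

**Proposition 4.3.** *Let $\varphi$ be smooth and $X=X(\varphi)$. There are a divergence-free field $U$ and $\rho_0\in\mathcal P$, with $\|U\|+\|\rho_0\|\lesssim X$, such that*
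$$G+\mathcal SU+\mathcal T\varphi=G_c+\rho_0Y+O_2(X),\tag{4.15}$$
$$\big|\ell_\varphi(\omega)-\eta\langle\nabla U,\nabla\omega\rangle-\langle G_c,\mathcal S\omega\rangle\big|\lesssim X\|\omega\|_{H^1}\qquad\text{whenever }\operatorname{div}\omega=0.\tag{4.16}$$

*Proof.* Fix a decomposition $\psi=s\theta+\zeta$ that is optimal up to a factor $2$. For a vector field $\vartheta$ put
$$\mathcal I(\vartheta)=\langle\vartheta\cdot\nabla H-\mathbb K\,\vartheta\cdot\nabla Q,\psi\rangle.$$
By (4.8),
$$G-G_c=\rho\,\partial H+\mathbb K\psi+e,\qquad\langle e,\tilde\varphi\rangle=\mathcal I(\rho[\tilde\varphi]\chi\nu).\tag{4.17}$$

**Step 1: The term $e$.** The most singular part of the first factor in $\mathcal I(\vartheta)$ is $\varepsilon^{-2}\chi\kappa(\vartheta\cdot\nu)(\mathsf H'-s'\mathsf KN)$. For a fixed tangent vector $\theta$, Lemma 2.2 and (1.4) give
$$\int(\mathsf H'-s'\mathsf KN):s\theta\,dz=-\partial_N\Big(\int s'\,\mathsf H:N\,dz\Big)[\theta]=0 .$$
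So $\kappa s\,\Pi(\mathsf H'-s'\mathsf KN)=\mathsf c'$ with $\mathsf c$ Schwartz. Integration by parts in $r$ yields
$$\Big|\mathcal I(\vartheta)+\frac1\varepsilon\int\chi\,\mathsf c:\partial_r\big((\vartheta\cdot\nu)\theta\big)\Big|\lesssim\int\Big(1+\frac\varpi\varepsilon\Big)|\vartheta||\theta|+\int\Big(\frac{\chi\varpi}{\varepsilon^2}|\vartheta\cdot\nu|+\frac{|\vartheta|}\varepsilon\Big)|\zeta|.\tag{4.18}$$
In particular $|\mathcal I(\tilde\rho\chi\nu)|\lesssim\varepsilon^{-1/2}\|\tilde\rho\|X$. Hence $e=O_2(X)$.

**Step 2: Definition of $U$ and proof of (4.15).** Let
$$U_0=\rho\,\partial v+\chi\kappa\,\partial_N\mathsf V[\theta].$$
We claim that $\rho\,\partial H+\mathbb K\psi+\mathcal SU_0+\mathcal T\varphi=O_2(X)$. The terms with $\zeta$ are bounded by $\varepsilon^{-1}|\zeta|+|\nabla\zeta|$.

For the terms with $\rho$, apply $\partial$ to
$$D_tQ=H+S\nabla v-(v-\beta)\cdot\nabla Q+O(\varepsilon^\infty).$$
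The left side and all commutators then lie in $\mathcal D$. So $\rho\,\partial H+\mathcal S(\rho\,\partial v)+\mathcal T(\rho Y)$ is a sum of products of $\rho$ or $\nabla\rho$ with elements of $\mathcal D$.

By (4.1), the terms with $\theta$ equal
$$\varepsilon^{-1}\chi\kappa\,\partial_N\big(\mathsf H+b\mathsf V'-Ms'N\big)[\theta]+O(|\theta|+|\nabla\theta|).$$
The first term vanishes by (1.4), and the claim follows.

Since $\operatorname{div}v=0$ and $\mathsf V'\cdot\nu=0$, both $U_0$ and $\operatorname{div}U_0$ are $O_2(X)$. Choose $\rho_0$, constant on each sphere, so that $\operatorname{div}(U_0-\rho_0\chi\nu)$ has mean zero in each ball. It then has mean zero in the connected complement as well.

Bogovskii's operator, applied in each of these domains, gives a field $U_1$ that vanishes on $\Gamma$, satisfies $\|U_1\|_{H^1}\lesssim X$, and makes
$$U=U_0-\rho_0\chi\nu+U_1$$
divergence-free. Since $|\nabla Q|\lesssim|d|^{-1}$, Hardy's inequality gives $\mathcal SU_1=O_2(X)$. Also $\mathcal S(-\rho_0\chi\nu)=\rho_0Y+O_2(X)$. This proves (4.15).

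**Step 3: Proof of (4.16).** Put $\vartheta=\omega-\rho[\omega\cdot\nabla Q]\chi\nu$. By (4.17), the expression in (4.16) equals $I+II+\mathcal I(\vartheta)$, where
$$I=\big\langle S^*(G-G_c)+(S'\varphi)^*H-2\eta DU,\nabla\omega\big\rangle,\qquad II=\langle\omega\cdot\nabla H,\rho\,\partial Q\rangle-\langle\rho\,\partial H,\omega\cdot\nabla Q\rangle .$$

*The term $I$.* By (4.1), its first factor is
$$-\chi\kappa\big(\varepsilon^{-2}\rho\,\mathsf F_0'+\varepsilon^{-1}\partial_N\mathsf F_0[\theta]\big)+O_2(X).$$
Since $\operatorname{div}\omega=0$, we may replace $\mathsf F_0$ by $\mathsf F$. The factor then becomes $-\partial_r\phi+O_2(X)$, with
$$\phi=\chi\kappa\Big(\varepsilon^{-1}\rho\,\mathsf F+\int_{-\infty}^z\partial_N\mathsf F[\theta]\Big),\qquad\|\phi\|+\|\Omega\phi\|\lesssim X .$$
The integral is taken in the first argument of $\mathsf F$, at fixed $x$. Because $\phi\nu=0$, only tangential derivatives of $\omega$ occur in $\partial_r\phi:\nabla\omega$. So (4.7) gives $|I|\lesssim X\|\omega\|_{H^1}$.

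*The term $II$.* The normal component of $\omega$ cancels. For the tangential part,
$$\Omega H:\partial_rQ-\partial_rH:\Omega Q\in\varepsilon^{-2}\kappa\big(s'\,\Omega_0\mathsf H:N-s\,\mathsf H':\Omega N\big)+\mathcal D,$$
where $\Omega_0$ is the derivative at fixed $z$. The $z$-integral of the bracket is $\Omega_0\int s'\,\mathsf H:N\,dz=0$. One integration by parts in $r$ therefore gives $|II|\lesssim\varepsilon^{-1/2}\|\rho\|\|\omega\|_{H^1}$.

*The term $\mathcal I(\vartheta)$.* On each ray, $\rho[\omega\cdot\nabla Q]$ is the average of $\omega\cdot\nu$ with weight $\chi s'^2$, up to an error $O(\varepsilon\sup_r|\omega|)$. So on $\{\chi=1\}$ we have $|\vartheta\cdot\nu|\lesssim(\varepsilon(1+|z|))^{1/2}\|\omega\|_{H^1(dr)}$. It follows that
$$\|\rho[\omega\cdot\nabla Q]\|+\varepsilon^{-1}\|\chi\varpi\,\vartheta\cdot\nu\|\lesssim\|\omega\|_{H^1}.\tag{4.19}$$
With (4.5), this bounds every term in (4.18) by $X\|\omega\|_{H^1}$, except
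$$\varepsilon^{-1}\int\chi(\mathsf c:\theta)\,\partial_r(\omega\cdot\nu).$$
Since $\operatorname{div}\omega=0$, the factor $\partial_r(\omega\cdot\nu)$ is a combination of tangential derivatives of $\omega$. The other factor is $\partial_r\big(\chi\,\theta:\int_{-\infty}^z\mathsf c\big)+O_2(X)$. So (4.7) applies once more. ∎

### 4.4 Proof of Theorem 1.3(b)

The modes in $\mathcal P$ correspond to translations of a single droplet in space and time. Let $\chi^i$ be a smooth cutoff equal to $1$ on the $i$-th ball and its collar, and to $0$ on the other balls and collars. For $D\in\{\partial_1,\partial_2,\partial_3,\partial_t\}$ put $Z=\chi^iDQ$.

Let $w_Z$ be $\chi^iDv$, made divergence-free by a correction in a shell containing $\operatorname{supp}\nabla\chi^i$. This is possible because $\operatorname{div}Dv=0$. The mean of $w_Z$ is $O(1)$.

The pair $(DQ,Dv)$ solves the homogeneous linearized system up to $O(\varepsilon^\infty)$. In the shell, all derivatives of $Q$, $H$ and $v$ are bounded. So $(Z,w_Z)$ solves (4.2) with an error $O_2(1)$, and (4.3) with an error $O(\|\omega\|_{H^1})$.

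Let $\rho_Z\in\mathcal P$ be equal to $Dd$ on $\Gamma_i$ and to zero on the other spheres. Its values are $\nu_1,\nu_2,\nu_3$ and $-\dot R_i-\dot a_i\cdot\nu$. Integrating the first condition in (1.6) over $\Gamma_i$ gives $\dot R_i\le-2/R_i+O(\varepsilon)$. Hence the $\rho_Z$ form a basis of $\mathcal P$, uniformly in $t$ and $\varepsilon$.

By (3.1), $Z-\rho_ZY$ is the sum of three terms: $-\varepsilon(Dh)|_{\Gamma_i}Y$, a term $s\theta$ with $\theta$ smooth and tangent, and an element of $\varepsilon\mathcal A$. Therefore
$$X(Z-\rho_ZY)\lesssim1,\qquad\|\rho[Z]-\rho_Z\|\lesssim\varepsilon^{1/2}.\tag{4.20}$$

We can thus write, uniquely,
$$\varphi=\bar\varphi+\sum_Zc_Z(t)Z,\qquad\rho[\bar\varphi]\perp\mathcal P.$$
At each fixed time apply Proposition 4.3 to $\bar\varphi$, and put
$$\bar w=w-\sum_Zc_Zw_Z-U,\qquad\mathcal X=X(\bar\varphi)+|c|+\|f\|.$$
No time derivative of $U$ will be needed. We have $\|\bar w\|_{H^1}\lesssim\|\nabla\bar w\|+\mathcal X$, and (4.15), (4.16) give
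$$\bar\varphi^\circ=G_c+\mathcal S\bar w+\rho_0Y-\sum_Z\dot c_ZZ+O_2(\mathcal X),\tag{4.21}$$
$$\langle G_c,\mathcal S\bar w\rangle=\eta\|\nabla\bar w\|^2+O(\mathcal X\|\bar w\|_{H^1}).\tag{4.22}$$

Apply $\rho[\cdot]$ to (4.21) and project onto $\mathcal P$. The left side vanishes. So (4.19) and (4.20) yield
$$|\dot c|\lesssim\|G_c\|+\|\nabla\bar w\|+\mathcal X .$$
By Proposition 4.2 and (4.20), $|\mathfrak B(\bar\varphi,Z)|\lesssim\mathcal X$ and $|\mathfrak B(\bar\varphi,\rho_0Y)|\lesssim\mathcal X^2$. Inserting (4.21) and (4.22) into (4.9), we obtain
$$\frac12\frac d{dt}\big(\mathfrak B(\bar\varphi,\bar\varphi)+|c|^2\big)+\|G_c\|^2+\eta\|\nabla\bar w\|^2\lesssim\mathcal X\big(\mathcal X+\|G_c\|+\|\nabla\bar w\|\big).$$
Young's inequality, (4.10) and Gronwall's lemma give
$$\sup_t\big(X(\bar\varphi)+|c|\big)\lesssim\varepsilon^{-1}\|\varphi(0)\|_{H^1}+\|f\|_{L^2(0,T_0;L^2)}.$$
Since $\|\varphi\|\lesssim X(\bar\varphi)+\varepsilon^{-1/2}|c|$, the proof is complete. ∎

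## 5 Comparison of Exact and Approximate Solutions

*Proof of Theorem 1.1.* In this proof, $C$ in an exponent denotes a fixed number.

**Step 1: Higher norms.** Apply derivatives $\partial^\gamma$ of order at most two to (4.2) and to the linearization of (1.1). Test with $-\Delta\partial^\gamma\varphi$ and $\partial^\gamma w$, respectively. The top order coupling terms $\langle S\nabla\partial^\gamma w,\Delta\partial^\gamma\varphi\rangle$ cancel.

All coefficients and their derivatives are $O(\varepsilon^{-C})$, and $\|w\|_{H^2}\le\varepsilon^{-C}\|\varphi\|_{H^3}$. Hence, for some $c_0>0$,
$$\tfrac d{dt}\|\nabla\varphi\|_{H^2}^2+c_0\|\varphi\|_{H^4}^2\le\varepsilon^{-C}\big(\|\varphi\|_{H^3}^2+\|f\|_{H^2}^2\big).$$
For fixed $\varepsilon$, this estimate and its higher order versions give solvability of the linear problem by Fourier–Galerkin approximation. Smooth data give smooth solutions.

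By interpolation we may replace $\|\varphi\|_{H^3}$ on the right by $\|\varphi\|$, at the cost of increasing $C$. Theorem 1.3(b) and density then give, for some $k_1$,
$$\|\varphi\|_{\mathbb E}\le\varepsilon^{-k_1}\big(\|\varphi(0)\|_{H^3}+\|f\|_{L^2(0,T_0;H^2)}\big).\tag{5.1}$$

**Step 2: The nonlinear terms.** The map $Q\mapsto v[Q]$ is polynomial and bounded from $H^3$ to $H^2$. Each term of $\mathcal G(Q)$ contains second derivatives of $Q$ at most linearly, and $H^2$ is an algebra. Put
$$\mathcal Q(\varphi)=\mathcal G(Q_A+\varphi)-\mathcal G(Q_A)-\mathcal G'(Q_A)\varphi.$$
After increasing $k_1$, we therefore have, on the unit ball of $\mathbb E$,
$$\|\mathcal Q(\varphi)-\mathcal Q(\tilde\varphi)\|_{L^2(0,T_0;H^2)}\le\varepsilon^{-k_1}(\|\varphi\|_{\mathbb E}+\|\tilde\varphi\|_{\mathbb E})\|\varphi-\tilde\varphi\|_{\mathbb E},$$
$$\|v[Q_A+\varphi]-v_A\|_{H^2}\le\varepsilon^{-k_1}\|\varphi\|_{H^3}.$$

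The difference $\varphi=Q_\varepsilon-Q_A$ must solve
$$\partial_t\varphi=\mathcal G'(Q_A)\varphi+\mathcal Q(\varphi)+O(\varepsilon^\infty).$$
Let $k_0=2k_1+2$. By (5.1), the associated fixed point map is a contraction of the ball of radius $\varepsilon^{k+k_1+1}$ in $\mathbb E$ when $\varepsilon$ is small. This gives the solution on $[0,T_0]$ and the error estimate. Estimate (1.8) follows from Theorem 1.3(a) and $H^2\subset L^\infty$.

Finally, let $(\varphi,w)$ be the difference of two solutions in $\mathbb E$ with the same data. Testing with $-\Delta\varphi+\varphi$ and $w$ produces the same cancellation as in Step 1. The result is $\frac d{dt}\|\varphi\|_{H^1}^2\le C_\varepsilon\|\varphi\|_{H^1}^2$, so $\varphi=0$. ∎

## A Appendix

*Proof of Proposition 1.2(b).* By (1.3), $\varepsilon\nabla v_\varepsilon$ and $\varepsilon H_\varepsilon$ tend to zero in $L^2(\mathbb T^3\times(0,T_0))$, and $Q_\varepsilon$ is bounded in $L^\infty(0,T_0;L^4)$. Since $S$ is at most quadratic in $Q$, we get $\varepsilon S(Q_\varepsilon)^*H_\varepsilon\to0$ in $L^1$.

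Multiply (1.1) by $\varepsilon$ and pass to the limit. For every smooth divergence-free $\omega$, with $\kappa$ now the mean curvature of $\Gamma(t)$,
$$0=-\int_{\Gamma(t)}\nu\otimes\nu:\nabla\omega=\int_{\Gamma(t)}\operatorname{div}_\Gamma\omega=\int_{\Gamma(t)}\kappa\,\omega\cdot\nu .$$
Every smooth function with mean zero on one component is the normal trace of such a field supported near that component. So $\kappa$ is constant on each component. The last assertion is Alexandrov's theorem, by which a closed connected embedded surface of constant mean curvature in $\mathbb R^3$ is a sphere. ∎

*Proof of Proposition 1.2(c).* Let $\tilde s=\sqrt{3/2}\,\alpha s\in(0,1)$ and $n_\tau=n-(n\cdot\nu)\nu$. From $N^2=N/\sqrt6+I/3$ we find
$$S(sN)^*N=aN,\qquad a=\frac{2\xi}{3\alpha}(1-\tilde s)(1+2\tilde s),\qquad b^*N=\sqrt{3/2}\;a\,(n\cdot\nu)\,n_\tau .$$
If $\xi=0$, then $M=1$, $\mathsf H=s'N$, $\mathsf V=\nu$ and $\mathsf F=0$. Since $s'$ is even, $J$, $\mathsf T$ and $\Sigma$ vanish.

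Let $\xi\ne0$, so that $a$ has a fixed sign. If $n$ is neither parallel nor orthogonal to $\nu$, then $b^*N\ne0$, and hence $M>1$. Moreover,
$$J=-M\int s'(\eta+b^*b)^{-1}b^*N\,dz,$$
and the positivity of $(\eta+b^*b)^{-1}$ gives $J\cdot n_\tau\neq0$.

Such oblique points exist on every sphere. The director lifts to a continuous map $n$ from the closed ball to $S^2$. Without oblique points, connectedness would force $n=\pm\nu$ on the whole sphere or $n\perp\nu$ on the whole sphere. The first case is impossible because $n|_{\Gamma_i}$ has degree zero, and the second by the hairy ball theorem.

Integrating the first condition in (1.6) over $\Gamma_i$ now gives
$$\frac d{dt}R_i^2=-\frac4{|\Gamma_i|}\int_{\Gamma_i}M<-4.\qquad∎$$
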